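\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\At}{\mathrm{At}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Bar}{}
\renewcommand{\Bar}{\mathrm{Bar}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\bf Connections on the dualizing module}
\medskip
\centerline{\bf and Batalin-Vilkovisky structures beyond Calabi-Yau algebras}
\bigskip

{\bf R\'esum\'e :} Pour toute alg\`ebre \`a dualit\'e de Van den Bergh, les structures BV de la cohomologie de Hochschild correspondent aux connexions plates sur le module dualisant. Une alg\`ebre de Calabi-Yau tordue peut n'en poss\'eder aucune. Pour les alg\`ebres gradu\'ees connexes engendr\'ees en degr\'e 1, leur existence \'equivaut \`a la semi-simplicit\'e de l'automorphisme de Nakayama en dimension 2, mais pas en dimension 4.

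{\bf Summary :} For every algebra with Van den Bergh duality, BV structures on Hochschild cohomology correspond to flat connections on the dualizing module. A twisted Calabi-Yau algebra may have none. For connected graded algebras generated in degree 1, their existence is equivalent to the semisimplicity of the Nakayama automorphism in dimension 2, but not in dimension 4.

{\bf AMS Classification :} 16 E 40, 16 E 65, 16 S 37.

\bigskip
{\bf Introduction.}

V. Ginzburg [Gi] proved that the Hochschild cohomology of a Calabi-Yau algebra is a Batalin-Vilkovisky (BV) algebra. T. Lambre [La] derived this from a general theorem on Tamarkin-Tsygan calculi with duality. N. Kowalzig and U. Kr\"ahmer then extended it as follows.

{\bf Theorem} ([K-K, 1.7]). {\sl If $A$ is a twisted Calabi-Yau algebra whose Nakayama automorphism is diagonalizable, then $H^*(A,A)$ is a BV algebra.}

Let us fix the vocabulary. A {\sl generator} of a Gerstenhaber algebra is a linear map $\Delta$ of degree $-1$ such that
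\[
\Delta(ab)=\Delta(a)\,b+(-1)^{|a|}a\,\Delta(b)-(-1)^{|a|}[a,b].\tag{BV}
\]
It is a {\sl BV operator} if moreover $\Delta^2=0$. An algebra with Van den Bergh duality has an invertible dualizing bimodule $\D$. It is twisted Calabi-Yau if $\D\cong A_\sigma$ for an automorphism $\sigma$, called the Nakayama automorphism, and Calabi-Yau if $\D\cong A$.

Three questions arise. What happens for an arbitrary $\D$? Can the hypothesis on $\sigma$ be removed? If not, is it a necessary condition?

To answer the first, we attach to any bimodule $L$ a Gerstenhaber algebra $\At^*(L)$, its Atiyah algebra, with a morphism $\rho:\At^*(L)\to H^*(A,A)$. A {\sl connection} on $L$ is a multiplicative section of $\rho$.

{\bf Theorem 3.2 and Corollary 3.3.} {\sl For every algebra $A$ with Van den Bergh duality, $\At^*(\D)$ is canonically a BV algebra, and is a square-zero extension of $H^*(A,A)$ by $H^{*-1}(A,A)$. The generators of $H^*(A,A)$ are in bijection with the connections on $\D$. The BV operators correspond to the flat connections, that is, those whose image is a BV subalgebra.}

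The theorem of Ginzburg and Lambre is the case of the trivial connection on $\D=A$. The answer to the second question is no.

{\bf Theorem 4.2 and Corollary 4.3.} {\sl Let $A$ be a connected graded twisted Calabi-Yau algebra generated in degree $1$, with $\sigma$ unipotent on $A_1$. Then $H^*(A,A)$ is a BV algebra if and only if $A$ is Calabi-Yau. In particular, in characteristic $\neq2$, the Hochschild cohomology of the Jordan plane $k\langle x,y\rangle/(yx-xy-x^2)$ has no generator, and there are noetherian Koszul examples without a generator in every dimension $d\geq2$.}

The answer to the third question depends on the dimension.

{\bf Theorem 5.1.} {\sl Over an algebraically closed field of any characteristic, let $A$ be a connected graded twisted Calabi-Yau algebra of dimension $2$ generated in degree $1$. Then $H^*(A,A)$ is a BV algebra if and only if $\sigma$ is semisimple.}

{\bf Theorem 6.1.} {\sl There is a noetherian Koszul twisted Calabi-Yau algebra of dimension $4$ such that $\sigma$ is not semisimple and $H^*(A,A)$ is a BV algebra.}

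We do not decide the third question in dimension 3.

The model for 3.3 is the correspondence between BV operators on polyvector fields and flat connections on the canonical bundle, due to J.-L. Koszul, J. Huebschmann and P. Xu ([Ko], [Hu], [X]). The following analogies may guide the reader.

\begin{center}
\begin{tabular}{c@{\qquad}c}
Smooth affine variety & Algebra with Van den Bergh duality\\[3pt]
polyvector fields & $H^*(A,A)$\\
anticanonical bundle & $\D$\\
exterior algebra of its Atiyah algebroid & $\At^*(\D)$\\
connection, divergence & multiplicative section, generator\\
a connection always exists & a connection need not exist
\end{tabular}
\end{center}

The idea of enlarging $A$ by its dualizing module is that of Calabi-Yau completions ([Ke], [G-K]). Here we use the trivial extension, whose cohomology is studied in [CMRS] and [AGST].

For Frobenius algebras, the analogue of the theorem of Kowalzig and Kr\"ahmer is proved in [LZZ] and [Vo]. Self-injective Nakayama algebras are BV without any semisimplicity assumption [BIKLZ], and E. Herscovich and Z. Li [H-L] report that the 12-dimensional Fomin-Kirillov algebra has no generator. Our last remark gives a Frobenius algebra of dimension 4 with no generator. The Lie structure on the cohomology of the Jordan plane is described in [L-S]. We know of no earlier example of a twisted Calabi-Yau algebra without a BV structure.

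The plan is the following.

1. BV extensions of a Gerstenhaber algebra.

2. Background on Hochschild theory and duality.

3. The Atiyah algebra of the dualizing module.

4. An obstruction for graded algebras.

5. Algebras of dimension two.

6. A BV structure with non-semisimple Nakayama automorphism.

\bigskip
{\bf 1. BV extensions of a Gerstenhaber algebra.}

We work over a field $k$. A {\sl calculus} $(G,M,\kappa)$ consists of a Gerstenhaber algebra $G$, a graded $G$-module $M$ whose action is written $\iota$, and a map $\kappa:M_*\to M_{*+1}$ such that $\kappa^2=0$ and, with graded commutators,
\[
\iota_{[a,b]}=[[\iota_a,\kappa],\iota_b].\tag{TT}
\]
These are the signs of [DTT]. The bracket of [La] is $(-1)^{|a|+1}[a,b]$. Evaluating (TT) on a generator of $M$ gives Lambre's theorem.

{\bf Proposition 1.1} ([La, 1.6]). {\sl Let $(G,M,\kappa)$ be a calculus. Let $z\in M$ be a homogeneous element such that $\kappa z=0$ and $a\mapsto\iota_az$ is a bijection $G\to M$. Then the formula $\iota_{\Delta a}z=\kappa\,\iota_az$ defines a BV operator $\Delta$ on $G$.}

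We shall also use the following case of (BV). If $\Delta$ is a generator and $X,Y$ have degree 1, then
\[
XY=0\quad\Longrightarrow\quad[X,Y]=\Delta(Y)\,X-\Delta(X)\,Y.\tag{1}
\]

{\bf Definition 1.2.} {\sl A BV extension of a Gerstenhaber algebra $H$ consists of a BV algebra $(G,\widehat\Delta)$, an element $\varepsilon\in G^1$ such that
$$\varepsilon^2=0,\qquad[\varepsilon,-]=0,\qquad\widehat\Delta\varepsilon=1,$$
and a surjective morphism of Gerstenhaber algebras $\rho:G\to H$ with kernel $\varepsilon G$.}

{\bf Proposition 1.3.} {\sl For such an extension, $s\mapsto\Delta_s=\rho\,\widehat\Delta\,s$ is a bijection from the multiplicative graded sections of $\rho$ onto the generators of $H$. One has $\Delta_s^2=0$ if and only if $s(H)$ is stable under $\widehat\Delta$.}

Proof. By (BV), we have $g=\widehat\Delta(\varepsilon g)+\varepsilon\widehat\Delta g$ for all $g\in G$. Hence $G=K\oplus\varepsilon K$, where $K=\ker\widehat\Delta$. Moreover $\widehat\Delta(\varepsilon g)=g$ for $g\in K$, and $\rho:K\to H$ is bijective. It follows that
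$$(\rho,\rho\widehat\Delta):G\to H\oplus H$$
is bijective. So $s\mapsto\Delta_s$ is a bijection from the graded linear sections of $\rho$ onto the linear maps $H\to H$ of degree $-1$.

The element $g=s(a)s(b)-s(ab)$ satisfies $\rho g=0$ and
$$\rho\widehat\Delta g=\Delta_s(a)\,b+(-1)^{|a|}a\,\Delta_s(b)-(-1)^{|a|}[a,b]-\Delta_s(ab).$$
Thus $s$ is multiplicative exactly when $\Delta_s$ is a generator.

Finally, $\widehat\Delta s(a)$ lies in $s(H)$ exactly when $g'=\widehat\Delta s(a)-s(\Delta_sa)$ is zero. We have $\rho g'=0$ and $\rho\widehat\Delta g'=-\Delta_s^2a$, which gives the last assertion.

\bigskip
{\bf 2. Background on Hochschild theory and duality.}

All Hochschild complexes are normalized. Signs written $\pm$ depend only on degrees. The contraction by a $p$-cochain $f$ and the Connes boundary are
\begin{align*}
\iota_f(a_0,\dots,a_r)&=\pm\,(a_0f(a_1,\dots,a_p),a_{p+1},\dots,a_r),\\
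B(a_0,\dots,a_r)&=\textstyle\sum_{j=0}^r(-1)^{jr}(1,a_j,\dots,a_r,a_0,\dots,a_{j-1}).
\end{align*}
In the first formula the sign is $+$ when $p=1$. On chains one has $\iota_{f\cup g}=\pm\iota_g\iota_f$.

{\bf Theorem 2.1} ([T-T], [DTT], [Lo, 4.1]). {\sl For every algebra $S$, the triple $(H^*(S,S),H_*(S,S),B)$ is a calculus. If $X$ is a derivation of $S$, then $[X,-]$ and $B\iota_X+\iota_XB$ are the natural actions of $X$ on cohomology and on homology.}

An algebra $A$ has {\sl Van den Bergh duality} of dimension $d$ if it has a finite resolution by finitely generated projective bimodules, if $H^i(A,A^e)=0$ for $i\neq d$, and if $\D=H^d(A,A^e)$ is an invertible bimodule.

{\bf Theorem 2.2} ([VdB], [La, 4.2]). {\sl Such an algebra has a canonical fundamental class $c\in H_d(A,\D)$, and $a\mapsto\iota_ac$ is an isomorphism $H^p(A,A)\to H_{d-p}(A,\D)$ for all $p$.}

A connected graded algebra is twisted Calabi-Yau if and only if it is Artin-Schelter regular [RRZ, 1.2]. No growth condition is imposed here. In that case $\D\cong A_\sigma(l)$ for an integer $l$ and a graded automorphism $\sigma$, where $A_\sigma$ is $A$ with the right action twisted by $\sigma$.

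Finally, let $A=T(V)/(R)$ be a Koszul algebra, and put $K_p=\bigcap_iV^{\otimes i}\otimes R\otimes V^{\otimes p-i-2}$. Restriction of cochains to $K_p$ is a quasi-isomorphism of differential graded algebras from $C^*(A,A)$ to the Koszul complex $K(A)=\Hom(K_*,A)$. The product on $K(A)$ is given by deconcatenation [BGSS].

\bigskip
{\bf 3. The Atiyah algebra of the dualizing module.}

Let $L$ be an $A$-bimodule and let $S=A\oplus L$ be the trivial extension, in which $L^2=0$. Give weight 0 to $A$ and weight 1 to $L$. Let $\varepsilon$ be the derivation of $S$ which is zero on $A$ and the identity on $L$.

{\bf Definition 3.1.} {\sl The Atiyah algebra $\At^*(L)$ is the cohomology of the complex $C^*(S,S)_0$ of weight-preserving cochains. Restricting cochains to $A$ gives a morphism of Gerstenhaber algebras $\rho:\At^*(L)\to H^*(A,A)$. A connection on $L$ is a multiplicative graded section of $\rho$.}

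For instance, a 1-cocycle is a derivation $X$ of $A$ together with a map $\nabla:L\to L$ such that $\nabla(amb)=X(a)mb+a\nabla(m)b+amX(b)$.

{\bf Theorem 3.2.} {\sl Let $A$ be an algebra with Van den Bergh duality. Then $\At^*(\D)$ carries a canonical BV operator $\widehat\Delta$, for which $(\At^*(\D),\widehat\Delta,\varepsilon,\rho)$ is a BV extension of $H^*(A,A)$. In particular there is an exact sequence
$$0\to H^{*-1}(A,A)\to\At^*(\D)\to H^*(A,A)\to0.$$}

Proof. Take $L=\D$ and put $H=H^*(A,A)$, $G=\At^*(\D)$ and $N=H_*(A,\D)$. Let $M$ be the part of weight 1 of $H_*(S,S)$. By 2.1, $(G,M,B)$ is a calculus, $[\varepsilon,-]=0$ on $G$, and $B\iota_\varepsilon+\iota_\varepsilon B=\id$ on $M$. Also $\varepsilon\cup\varepsilon=0$, because $\D^2=0$.

{\sl First step : homology.} A chain of weight 1 is a sum of tensors with exactly one entry in $\D$. Those whose entry in $\D$ is in position 0 span the subcomplex $C_*(A,\D)$. Let $i$ be its inclusion. Define
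$$j(a_0,m,a_2,\dots,a_r)=(a_0m,a_2,\dots,a_r)\qquad(m\in\D),$$
and let $j$ vanish on tensors whose entry in $\D$ is in any other position. On chains we have
\[
ij=\iota_\varepsilon,\qquad ji=0,\qquad jBi=\id,\qquad\iota_g\,i=i\,\iota_{\rho g}\quad(g\in C^*(S,S)_0).\tag{2}
\]
The first equality shows that $j$ is a chain map up to sign. The third shows that $i$ is injective and $j$ is surjective on homology. If $z\in M$ and $jz=0$, then $z=\iota_\varepsilon Bz=i(jBz)$. We obtain an exact sequence
\[
0\to N\xrightarrow{\ i\ }M\xrightarrow{\ j\ }N\to0.\tag{3}
\]

{\sl Second step : cohomology.} Restriction $C^*(S,S)_0\to C^*(A,A)$ is surjective. Its kernel $C'$ consists of the cochains with values in $\D$ which are supported on tensors with exactly one entry in $\D$. Up to a shift by one and signs, we therefore have $C'=\Hom_{A^e}(P,\D)$, where $P=\Bar(A)\otimes_A\D\otimes_A\Bar(A)$ is a free bimodule resolution of $\D$.

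For $f\in C^p(A,A)$, let $\tilde f$ be its extension by zero to $S$, and put $\mu(f)=\varepsilon\cup\tilde f\in C'$. Its only nonzero values are
$$\mu(f)(m,a_1,\dots,a_p)=\pm\,m\,f(a_1,\dots,a_p).$$
Up to sign, $\mu$ is thus the composite
$$\Hom_{A^e}(\Bar(A),A)\to\Hom_{A^e}(\D\otimes_A\Bar(A),\D)\to\Hom_{A^e}(P,\D).$$
Since $\D$ is invertible, $\D\otimes_A-$ is an autoequivalence of the category of bimodules. So the first arrow is an isomorphism, and the second is induced by a map between two projective resolutions of $\D$. Hence $\mu$ is a quasi-isomorphism, and we get a long exact sequence
\[
\cdots\to H^{p-1}\xrightarrow{\ \mu\ }G^p\xrightarrow{\ \rho\ }H^p\to H^p\xrightarrow{\ \mu\ }G^{p+1}\to\cdots\tag{4}
\]
We also note that $\varepsilon\cup g=\mu(\rho g)$ for every $g\in C^*(S,S)_0$.

{\sl Third step : duality.} Put $\hat c=B\,i(c)\in M_{d+1}$, and define $\Phi:G\to M$ by $\Phi(g)=\iota_g\hat c$. By (2) we have $\iota_\varepsilon\hat c=i(c)$. Hence $\iota_\varepsilon\Phi(g)=(-1)^{|g|}i(\iota_{\rho g}c)$, and since $i$ is injective,
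\[
j\,\Phi(g)=(-1)^{|g|}\iota_{\rho g}\,c.\tag{5}
\]
On chains, (2) gives $\iota_{\mu(f)}Bi=\pm\iota_{\tilde f}\,\iota_\varepsilon Bi=\pm\,i\,\iota_f$. Therefore
\[
\Phi(\mu a)=\pm\,i(\iota_ac)\qquad(a\in H).\tag{6}
\]
By (6), (3) and 2.2, the map $\mu:H\to G$ is injective. So (4) breaks into short exact sequences, $\rho$ is surjective, and $\ker\rho=\mu(H)=\varepsilon G$. By (5) and (6), $\Phi$ maps the sequence $0\to H\to G\to H\to0$ to the sequence (3). At both ends it induces the isomorphism of 2.2, up to sign. Thus $\Phi$ is bijective.

{\sl Fourth step.} Since $B\hat c=0$, Proposition 1.1 provides a BV operator $\widehat\Delta$ on $G$. Finally $B\iota_\varepsilon\hat c=B\,i(c)=\hat c$, which means that $\widehat\Delta\varepsilon=1$.

\medskip
Call a connection on $\D$ {\sl flat} if its image is stable under $\widehat\Delta$. Proposition 1.3 now gives the criterion.

{\bf Corollary 3.3.} {\sl For every algebra $A$ with Van den Bergh duality, $s\mapsto\rho\widehat\Delta s$ is a bijection from the connections on $\D$ onto the generators of $H^*(A,A)$. It restricts to a bijection from the flat connections onto the BV operators.}

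{\sc Remark :} Suppose that $\D=A$, so that $S=A[\eta]/(\eta^2)$. Extending cochains $k[\eta]$-linearly defines a connection $s$. Erasing $\eta$ defines a map $\pi:M\to N$ such that
$$\pi i=\id,\qquad\pi B=B\pi,\qquad\pi\,\iota_{sa}=\iota_a\pi.$$
We have $\pi\hat c=Bc=0$, because $H_{d+1}(A,A)=0$. So $\Phi(sH)\subset\ker\pi$. Both spaces are complements of $i(N)$, hence they are equal. As $\ker\pi$ is stable under $B$, the connection is flat. Applying $\pi$ to $\iota_\varepsilon B+B\iota_\varepsilon=\id$ gives $jB=-Bj$ on $\ker\pi$. Then (5) gives $\iota_{\Delta_sa}c=B\iota_ac$, so $\Delta_s$ is the operator of Ginzburg and Lambre.

\bigskip
{\bf 4. An obstruction for graded algebras.}

In this section $A$ is a connected graded twisted Calabi-Yau algebra of dimension $d$, with $\D\cong A_\sigma(l)$. The grading of $A$ induces a decomposition $H=H^*(A,A)=\bigoplus_mH_m$, and we call $m$ the weight. The Euler derivation $E$ satisfies $[E,a]=ma$ for $a\in H_m$. By 2.2,
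\[
H^p_m\cong H_{d-p}(A,A_\sigma)_{m+l},\tag{7}
\]
and multiplication by $E$ corresponds to $\iota_E$.

The part of weight 0 of $C_*(A,A_\sigma)$ is $k$. So $H_{-l}$ is a line $k\omega$, in cohomological degree $d$. For $t\in H^1_0$, define $\chi(t)\in k$ by $[t,\omega]=-\chi(t)\,\omega$. In particular $\chi(E)=l$.

{\bf Lemma 4.1.} {\sl If $H$ has a generator, it has a generator $\Delta$ which preserves weights. Such a generator satisfies $\Delta(t)=\chi(t)$ for $t\in H^1_0$, and
\[
\Delta(Ea)+E\,\Delta(a)=(m+l)\,a\qquad(a\in H_m).\tag{8}
\]}

Proof. The product and the bracket are homogeneous, so the component of weight 0 of a generator is a generator. Then $\Delta(t)\in H^0_0=k$. Both $t\omega$ and $\Delta\omega$ vanish, since they lie in $H_{-l}$ and not in degree $d$. So (BV) for the pair $(t,\omega)$ reads $0=\Delta(t)\omega-\chi(t)\omega$. Formula (8) is (BV) for the pair $(E,a)$.

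{\bf Theorem 4.2.} {\sl If $H^*(A,A)$ has a generator, then $\sigma|_{A_1}$ has no Jordan block of size $\geq2$ for the eigenvalue $1$. If $A$ is generated in degree $1$ and $\sigma|_{A_1}$ is unipotent, the following are equivalent : $H^*(A,A)$ has a generator; $H^*(A,A)$ is a BV algebra; $A$ is Calabi-Yau.}

Proof. By (8), the complex $(H_{1-l},E\cup-)$ is contractible. By (7), $\iota_E$ is therefore exact on the part of weight 1 of $H_*(A,A_\sigma)$. The part of weight 1 of $C_*(A,A_\sigma)$ is the two-term complex
$$k\otimes A_1\to A_1,\qquad(1,v)\mapsto\sigma(v)-v,$$
and $\iota_E(1,v)=\sigma(v)$. So the natural map $\ker(\sigma-1)\to A_1/(\sigma-1)A_1$ is bijective. This is the first assertion.

Under the additional hypotheses, it forces $\sigma=\id$, so $A$ is Calabi-Yau. A Calabi-Yau algebra has a BV operator by Ginzburg's theorem, and a BV operator is a generator.

{\bf Corollary 4.3.} {\sl Suppose that $\mathrm{char}\,k\neq2$, and let $J=k\langle x,y\rangle/(yx-xy-x^2)$. For every $d\geq2$, the algebra $J[z_1,\dots,z_{d-2}]$ is noetherian, Koszul and twisted Calabi-Yau of dimension $d$, and its Hochschild cohomology has no generator.}

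Proof. This algebra is an iterated Ore extension, so it has the first three properties. Its Nakayama automorphism fixes $x$ and the $z_i$ and sends $y$ to $y\pm2x$ (for $J$, see the beginning of Section 5). Apply 4.2.

The bound $d\geq2$ is optimal for connected graded algebras. The only twisted Calabi-Yau ones of smaller dimension are $k$ and $k[x]$, and these are Calabi-Yau.

\bigskip
{\bf 5. Algebras of dimension two.}

{\bf Theorem 5.1.} {\sl Let $k$ be algebraically closed, of any characteristic. Let $A$ be a connected graded twisted Calabi-Yau algebra of dimension $2$, generated in degree $1$. The following are equivalent.

a) The Nakayama automorphism of $A$ is semisimple.

b) $H^*(A,A)$ is a BV algebra.

c) $H^*(A,A)$ has a generator.}

By [Z, 0.1], such an algebra is a Koszul algebra $T(V)/(r)$ with $r=\sum x_i\otimes y_i$, where $(x_i)$ and $(y_i)$ are two bases of $V$. Define $\sigma\in GL(V)$ by
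$$r=-\sum\sigma(y_i)\otimes x_i.$$
Using this identity twice gives $(\sigma\otimes\sigma)r=r$, so $\sigma$ extends to an automorphism of $A$. The Koszul complex is $A\to\Hom(V,A)\to A$, and its last map is, up to sign,
\[
X\mapsto\sum\big(X(x_i)y_i+x_iX(y_i)\big)=\sum\big(X(x_i)y_i-\sigma(y_i)X(x_i)\big).\tag{9}
\]
The same formula with coefficients in $A^e$ shows that the Nakayama automorphism is $\sigma^{\pm1}$. The exponent plays no role in what follows. For the Jordan plane, $\sigma(x)=x$ and $\sigma(y)=y-2x$.

We have $l=2$, and $\omega$ is the class of the cochain $r\mapsto1$. The space $H^1_0$ consists of the $t\in\mathrm{End}(V)$ such that $t\cdot r=(t\otimes1+1\otimes t)r$ is a multiple of $r$. For such $t$ we have $t\cdot r=\chi(t)\,r$.

{\bf Lemma 5.2.} {\sl Let $X$ be a derivation of $A$ such that $X|_V=\sigma X'\sigma^{-1}-X'$ for some linear map $X':V\to A$. If $t\in H^1_0$ commutes with $\sigma$, then $X\cup t=0$ in $H^2(A,A)$.}

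Proof. By (9), $H^2(A,A)$ is the quotient of $A$ by the elements $av-\sigma(v)a$, for $a\in A$ and $v\in V$. Moving the letters of a word one at a time from its end to its front shows that $\sigma(a)-a$ has class zero for every $a\in A$.

The product $X\cup t$ is the class of $\pm\sum X(x_i)t(y_i)$. Since $r$ is invariant under $\sigma$, this sum equals $\sigma(a)-a$ for $a=\sum X'(x_i)t(y_i)$.

\medskip
Proof of 5.1. The implication a) $\Rightarrow$ b) is the theorem of Kowalzig and Kr\"ahmer, and b) $\Rightarrow$ c) is clear. Suppose that $\Delta$ is a generator as in 4.1 and that $\sigma$ is not semisimple. By 4.2, $\sigma$ has a Jordan block of size $\geq2$ for some eigenvalue $\lambda\neq1$.

{\sl First step : a nilpotent derivation.} Let $p_\mu$ be the projector onto the generalized $\mu$-eigenspace of $\sigma$. For $g=f(\sigma)\in k[\sigma]$, put $g^*=f(\sigma^{-1})$. Then $(g\otimes1)r=(1\otimes g^*)r$ and $p_\mu^*=p_{1/\mu}$. Put
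$$\nu=(\sigma-\lambda)p_\lambda,\qquad X=\nu-\nu^*.$$
Then $X$ is nilpotent and $X\cdot r=0$, so $X\in H^1_0$. Also $X\neq0$. This is clear if $\lambda\neq\lambda^{-1}$. If $\lambda=-1\neq1$, it follows from $X=\sigma^{-1}(\sigma-1)(\sigma+1)p_{-1}$.

If $U\in\mathrm{End}(V)$ commutes with $\sigma$, then $XU$ is nilpotent and so has trace zero. The orthogonal of the centralizer of $\sigma$ for the trace form is the image of $X'\mapsto\sigma X'\sigma^{-1}-X'$. Hence Lemma 5.2 applies to $X$.

{\sl Second step : $\mathrm{char}\,k\neq2$, or $1$ is not an eigenvalue of $\sigma$.} We choose $t\in H^1_0\cap k[\sigma]$ with $\chi(t)\neq0$. If $\mathrm{char}\,k\neq2$, take $t=E$. Otherwise the eigenvalues of $\sigma$ come in pairs $\mu\neq\mu^{-1}$, and we let $t$ be the sum of the $p_\mu$ with one $\mu$ from each pair. Then $t+t^*=1$, so $t\cdot r=r$.

We have $X\cup t=0$ and $[X,t]=0$. By (1) and 4.1, $\chi(t)X=\Delta(X)\,t$, with $\Delta(X)\in k$. So $X$ is a nonzero multiple of $t$. This contradicts $X\cdot r=0$ and $t\cdot r\neq0$.

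{\sl Third step : $\mathrm{char}\,k=2$, and $1$ is an eigenvalue of $\sigma$.} The eigenvalues $1,\lambda,\lambda^{-1}$ are distinct. The last two have the same multiplicity, which is at least 2, so $\dim V\geq5$. Choose nonzero vectors $a,a',e,z$ with
$$\sigma a=\lambda a,\qquad\sigma a'=\lambda a'+a,\qquad\sigma e=\lambda^{-1}e,\qquad\sigma z=z.$$
The tensor
$$w=a\otimes e\otimes z+z\otimes a\otimes e+\lambda^{-1}e\otimes z\otimes a$$
is invariant under $v_1\otimes v_2\otimes v_3\mapsto\sigma(v_3)\otimes v_1\otimes v_2$. Define $Y:V\to V\otimes V$ by $w=\sum Y(x_i)\otimes y_i$. By (9), the invariance of $w$ shows that $Y$ induces a derivation of $A$, of weight 1.

We have $a\otimes e\otimes z=\lambda(\sigma^{\otimes3}-1)(a'\otimes e\otimes z)$, and similarly for the other two terms of $w$. The correspondence $w\mapsto Y$ is $\sigma$-equivariant, so Lemma 5.2 gives $E\cup Y=0$. Then (8) gives $Y=3Y=E\,\Delta(Y)$ in $H^1$, where $\Delta(Y)$ is a central element of degree 1. Taking inner derivations into account, there are $v_1,v_2\in V$ such that
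$$Y(v)\equiv v_1\otimes v-v\otimes v_2\pmod{kr}\qquad\hbox{for all }v\in V.$$
The linear map $Y$ has rank 3, so its kernel has dimension at least 2. For $v$ in this kernel, the right-hand side is a multiple of $r$ and a tensor of rank at most 2. As $r$ has rank at least 5, it is zero. Two independent such vectors $v$ force $v_1=v_2=0$. Thus $Y(V)\subset kr$. But $Y(V)$ contains $a\otimes e$, a contradiction.

\bigskip
{\bf 6. A BV structure with non-semisimple Nakayama automorphism.}

Suppose that $\mathrm{char}\,k\neq2$ and that $q\in k^\times$ is not a root of unity. Let $A$ be the algebra with generators $x,y,z,u$ of degree 1 and relations
$$yx-xy=x^2+z^2,\qquad zx=-xz,\qquad zy=-yz,\qquad uv=q\,vu\quad(v=x,y,z).$$

{\bf Theorem 6.1.} {\sl The algebra $A$ is noetherian, Koszul and twisted Calabi-Yau of dimension $4$. Its Nakayama automorphism is not semisimple, and $H^*(A,A)$ is a BV algebra.}

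Proof. {\sl First step : the algebra.} It is an iterated Ore extension in the order $x,z,y,u$. The variable $y$ is adjoined with the automorphism $x\mapsto x$, $z\mapsto-z$ and the skew derivation $x\mapsto x^2+z^2$, $z\mapsto0$. So $A$ is noetherian, Koszul and Artin-Schelter regular of dimension 4.

The algebra is bigraded by the degree in $x,y,z$ and the degree in $u$. It is also graded by the parity in $z$. Hence $\sigma$ preserves $kx\oplus ky$, $kz$ and $ku$.

We use the following lemma of [RRZ, \S1]. Let $a$ be a homogeneous nonzerodivisor which is an eigenvector of $\sigma$ and satisfies $av=\tau(v)a$ for all $v$, with $\tau$ an automorphism. Then the Nakayama automorphism of the quotient by $a$ is induced by $\sigma\tau$. Apply this to $u$ and then to $z$. Since $A/(u,z)=J$, the restriction of $\sigma$ to $kx\oplus ky$ is a scalar multiple of the Nakayama automorphism of $J$. It is therefore not semisimple.

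Let $E$ and $t$ be the derivations given by the two degrees. Let $\xi$ be the derivation which sends $y$ to $x$ and kills $x,z,u$. Let $\Lambda$ be the exterior algebra on $E$ and $t$.

{\sl Second step : a class of degree $2$.} Let $W$ be the subalgebra generated by $x$, $y$ and $z^2$. It is an Ore extension of $k[z^2][x]$, and $z^2$ is central in it. Its Hochschild cohomology $H^*(W|k[z^2])$ relative to $k[z^2]$ is computed by a complex
$$W\to\Hom(kx\oplus ky,W)\to W,$$
in which the last map applies $X$ as a derivation to $yx-xy-x^2$. So this cohomology vanishes in degrees $\geq3$. On linear $X$, the last map is
\[
x\partial_x\mapsto z^2-x^2,\quad y\partial_y\mapsto z^2+x^2,\quad y\partial_x\mapsto-(2xy+x^2+z^2),\quad x\partial_y\mapsto0.\tag{10}
\]
Let $\gamma\in H^2(W|k[z^2])$ be the class of $y^2$. By (10), the class of $\xi(y^2)=xy+yx$ is zero, so $[\xi,\gamma]=0$. For degree reasons $\xi\gamma$, $\gamma^2$ and $[\gamma,\gamma]$ vanish as well.

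The algebra $A$ is a free left $W$-module on the monomials $z^iu^n$ with $i\in\{0,1\}$. Each monomial $g$ in $z$ and $u$ satisfies $gw=\tau_g(w)g$ for $w\in W$, where $\tau_g$ rescales the homogeneous components of $W$. A $k[z^2]$-multilinear cochain $f$ on $W$ which preserves degrees commutes with all the $\tau_g$. It therefore extends to $A$ by
$$(w_1g_1,\dots,w_pg_p)\mapsto f\big(w_1,\tau_{g_1}w_2,\dots,\tau_{g_1\cdots g_{p-1}}w_p\big)\,g_1\cdots g_p.$$
This extension respects the insertion of one cochain into another, and sends the product of $W$ to the product of $A$. So it induces a morphism of Gerstenhaber algebras. (Compare the constructions for twisted tensor products in [B-W].)

Keep the name $\gamma$ for the image of $\gamma$ in $H^2(A,A)$. In $K(A)$ it is represented by the cochain equal to $y^2$ on the first relation and to 0 on the others. In $H^*(A,A)$ we have
\[
\xi^2=\xi\gamma=\gamma^2=0,\qquad[\xi,\xi]=[\xi,\gamma]=[\gamma,\gamma]=0.\tag{11}
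\]

{\sl Third step : the cohomology.} Filter $A$ by the degree in $y$. The associated graded algebra $Q$ has the same presentation, with the first relation replaced by $yx=xy$. For both algebras $\dim K_p=\binom4p$, so the graded algebra associated with $K(A)$ is $K(Q)$. The filtration is finite in each bidegree. We get a convergent multiplicative spectral sequence whose first page is $H^*(Q,Q)$.

The complex $K(Q)$ splits according to multidegrees $\eta=(\eta_x,\eta_y,\eta_z,\eta_u)$, with all $\eta_v\geq-1$. The component of multidegree $\eta$ is an exterior algebra on the symbols $\theta_v=v\partial_v$ for which $\eta_v\geq0$. Its differential is multiplication by an element $\sum c_v\theta_v$. The scalar $c_v$ vanishes exactly when the Laurent monomial of multidegree $\eta$ commutes with $v$. So the component is acyclic unless all these $c_v$ vanish, that is, unless the following three conditions hold.

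-- If $\eta_x\geq0$ or $\eta_y\geq0$, then $\eta_u=0$ and $\eta_z$ is even.

-- If $\eta_z\geq0$, then $\eta_u=0$ and $\eta_x+\eta_y$ is even.

-- If $\eta_u\geq0$, then $\eta_x+\eta_y+\eta_z=0$.

The solutions are $(-1,-1,-1,-1)$, which gives the class $\omega$, and
$$(0,0,0,0),\qquad(1,-1,0,0),\qquad(-1,1,0,0),\qquad(-1,-1,2,0).$$
Write $\varpi=\partial_x\partial_y$. The last four components together form a free module over the exterior algebra on $\theta_z,\theta_u$, with basis
$$1;\qquad x\partial_x,\ \ y\partial_y,\ \ x\partial_y,\ \ y\partial_x;\qquad x^2\varpi,\ \ xy\varpi,\ \ y^2\varpi,\ \ z^2\varpi.$$
Since $E=\theta_x+\theta_y+\theta_z$ and $t=\theta_u$, this is also a basis over $\Lambda$.

The four linear maps in this list respect the five skew-commutation relations. Hence (10) gives the first differential, up to a common sign:
$$d_1(x\partial_x)=(z^2-x^2)\varpi,\qquad d_1(y\partial_y)=(z^2+x^2)\varpi,\qquad d_1(y\partial_x)=-2xy\varpi.$$
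The elements $E$, $t$, $x\partial_y$ and $\pm y^2\varpi$ are permanent cycles, represented by $E$, $t$, $\xi$ and $\gamma$. The class $\omega$ is alone in its bidegree $(-3,-1)$. So the spectral sequence degenerates at the second page, and
$$H^*(A,A)=H_0\oplus k\omega,\qquad H_0=\Lambda\otimes(k\oplus k\xi\oplus k\gamma),$$
where $H_0$ is the part of bidegree $(0,0)$.

{\sl Fourth step : the operator.} The brackets with $E$ and $t$ vanish on $H_0$. By (11) and the Leibniz rule, the bracket of $H_0$ is zero. Also by (11), $H_0$ is the tensor product of $\Lambda$ and of the algebra $k\oplus k\xi\oplus k\gamma$, in which $(\xi,\gamma)$ is an ideal of square zero. So $H_0$ has an odd derivation $\Delta$ with
$$\Delta E=3,\qquad\Delta t=1,\qquad\Delta\xi=\Delta\gamma=0.$$
Put $\Delta\omega=0$. Then $\Delta^2=0$, and (BV) holds on $H_0$.

By graded symmetry, it remains to check (BV) for the pairs $(a,\omega)$. It is trivial for $a=1$. For $|a|\geq2$, all its terms have degree at least 5 and so vanish. For $|a|=1$ it reads $[a,\omega]=-\Delta(a)\,\omega$. This holds for $E$ and $t$, because $\omega$ has bidegree $(-3,-1)$. It holds for $\xi$, because $\xi$ acts nilpotently, hence by zero, on the line $K_4$. The theorem is proved.

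\medskip
{\bf Remarks.}

-- We do not know whether Theorem 5.1 remains true in dimension 3. There, Theorem 4.2 only excludes Jordan blocks for the eigenvalue 1.

-- The mechanism of Section 5 also applies to Frobenius algebras. Suppose that $\mathrm{char}\,k\neq2$, and let
$$F=k\langle x,y\rangle/(x^2,\ xy+yx,\ y^2-xy).$$
This is a Frobenius algebra with basis $1,x,y,xy$. Let $E$ be its Euler derivation, and let $\xi$ be the derivation $y\mapsto x$, $x\mapsto0$. Suppose that $H^*(F,F)$ has a generator $\Delta$.

The central element $xy$ satisfies $E\cup xy=0$ and $[E,xy]=2xy$. So (BV) gives $\Delta(E)\equiv-2$ modulo the radical $\mathfrak m$. Up to sign, $E\cup\xi$ is the coboundary of the linear map which fixes $y$ and $xy$ and kills $1$ and $x$. Since $[E,\xi]=0$, formula (1) gives $\Delta(\xi)E=\Delta(E)\xi$. On $\mathfrak m/\mathfrak m^2$, where inner derivations act by zero, the left side is a scalar and the right side is a nonzero nilpotent map. This is a contradiction.

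So $H^*(F,F)$ has no generator. The dimension 4 is minimal, since Frobenius algebras of smaller dimension are commutative, hence symmetric, hence BV by [LZZ].

\bigskip
{\bf Bibliography.}

[AGST], I. Assem, M. A. Gatica, R. Schiffler \& R. Taillefer, Hochschild cohomology of relation extension algebras, arXiv:1507.06142.

[BIKLZ], X. Bian, T. Itagaki, W. Kou, W. Lyu \& G. Zhou, The Hochschild cohomology ring of a self-injective Nakayama algebra is a Batalin-Vilkovisky algebra, arXiv:2603.04834.

[B-W], B. Briggs \& S. Witherspoon, Hochschild cohomology of twisted tensor products, {\sl Math. Z.}, {\bf 300}, 2022.

[BGSS], R.-O. Buchweitz, E. Green, N. Snashall \& \O. Solberg, Multiplicative structures for Koszul algebras, {\sl Q. J. Math.}, {\bf 59}, 2008, 441-454.

[CMRS], C. Cibils, E. Marcos, M. J. Redondo \& A. Solotar, Cohomology of split algebras and of trivial extensions, arXiv:math/0102194.

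[DTT], V. Dolgushev, D. Tamarkin \& B. Tsygan, Formality theorems for Hochschild complexes and their applications, arXiv:0901.0069.

[Gi], V. Ginzburg, Calabi-Yau algebras, arXiv:math/0612139.

[G-K], J. Goodman \& U. Kr\"ahmer, Untwisting a twisted Calabi-Yau algebra, {\sl J. Algebra}, {\bf 406}, 2014, 272-289.

[H-L], E. Herscovich \& Z. Li, Gerstenhaber structure on Hochschild cohomology of the Fomin-Kirillov algebra on 3 generators, arXiv:2204.04975.

[Hu], J. Huebschmann, Lie-Rinehart algebras, Gerstenhaber algebras and Batalin-Vilkovisky algebras, {\sl Ann. Inst. Fourier}, {\bf 48}, 1998, 425-440.

[Ke], B. Keller, Deformed Calabi-Yau completions, {\sl J. Reine Angew. Math.}, {\bf 654}, 2011, 125-180.

[Ko], J.-L. Koszul, Crochet de Schouten-Nijenhuis et cohomologie, {\sl Ast\'erisque}, hors s\'erie, 1985, 257-271.

[K-K], N. Kowalzig \& U. Kr\"ahmer, Batalin-Vilkovisky structures on Ext and Tor, {\sl J. Reine Angew. Math.}, {\bf 697}, 2014, 159-219.

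[La], T. Lambre, Dualit\'e de Van den Bergh et structure de Batalin-Vilkovisky sur les alg\`ebres de Calabi-Yau, arXiv:0907.4033.

[LZZ], T. Lambre, G. Zhou \& A. Zimmermann, The Hochschild cohomology ring of a Frobenius algebra with semisimple Nakayama automorphism is a Batalin-Vilkovisky algebra, {\sl J. Algebra}, {\bf 446}, 2016, 103-131.

[Lo], J.-L. Loday, {\sl Cyclic homology}, Springer, 1992.

[L-S], S. Lopes \& A. Solotar, Lie structure on the Hochschild cohomology of a family of subalgebras of the Weyl algebra, {\sl J. Noncommut. Geom.}, {\bf 15}, 2021.

[RRZ], M. Reyes, D. Rogalski \& J. J. Zhang, Skew Calabi-Yau algebras and homological identities, {\sl Adv. Math.}, {\bf 264}, 2014, 308-354.

[T-T], D. Tamarkin \& B. Tsygan, The ring of differential operators on forms in noncommutative calculus, {\sl Proc. Sympos. Pure Math.}, {\bf 73}, 2005, 105-131.

[VdB], M. Van den Bergh, A relation between Hochschild homology and cohomology for Gorenstein rings, {\sl Proc. Amer. Math. Soc.}, {\bf 126}, 1998, 1345-1348; erratum, {\bf 130}, 2002, 2809-2810.

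[Vo], Y. Volkov, BV-differential on Hochschild cohomology of Frobenius algebras, arXiv:1405.5155.

[X], P. Xu, Gerstenhaber algebras and BV-algebras in Poisson geometry, {\sl Comm. Math. Phys.}, {\bf 200}, 1999, 545-560.

[Z], J. J. Zhang, Non-noetherian regular rings of dimension 2, {\sl Proc. Amer. Math. Soc.}, {\bf 126}, 1998, 1645-1653.

\end{document}
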